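# Counting the Ghosts: Exact Inference for Population Size and Survival Ratios under Random Truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomly truncated data arise whenever cases are reported with a delay or subjects join a study late. The product-limit, or chain-ladder, estimator of the population size has been in use for decades, but its confidence limits rest on large-sample approximations. We construct explicit limits that are valid for every population size and all lifetime and truncation distributions. They reduce to the exact hypergeometric limits in two-list capture–recapture, and agree to first order with the Wald limits in large samples. The upper limit extends to arbitrary truncation rules. The same method gives a test of equal survival at a fixed time whose level is guaranteed under unequal censoring and truncation, and which reduces to Fisher's exact test for complete data. Both results use "ghost copies" of subjects as a coupling device.

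## 1 Introduction

A disease registry knows only the cases that have been reported so far. An insurer knows only the claims that have been filed, and a pregnancy study sees only the pregnancies that last until enrollment. In each setting a subject is observed only if one variable exceeds another, and one wants to know how many subjects were missed.

The standard answer comes from the product-limit estimator of Lynden-Bell (1971). The resulting estimator of the population size was studied by Woodroofe (1985), Keiding and Gill (1990) and He and Yang (1998). For grouped counts it is the chain-ladder estimator (Renshaw and Verrall, 1998), and Lawless (1994) gave approximate prediction limits for unreported events.

These approximations can fail badly. If no event is observed, the Wald interval asserts that nobody was missed. Exact limits are classical when there are only two entry times, since the model is then the hypergeometric model of capture–recapture (Chapman, 1951). Beyond that case, we know of no limits that are valid in finite samples and retain the large-sample precision of the product-limit estimator. Constructing them is the main purpose of this paper.

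To count the missing members of a single cohort, one must compare that cohort with a truncated sample. This leads to a second problem of independent interest: to extend Fisher's exact test to samples that are censored and truncated in different, unknown ways. For right-censored data, Fay, Proschan and Brittain (2015) proposed a melded test based on the intervals of Fay, Brittain and Proschan (2013). Under general independent censoring its support comes from asymptotics and simulation; see the recent account of Fay, Mateja and Grieco (2026). We give a different test and prove that its level is guaranteed.

We take the term "ghost" from a device used by Hou, Chambers and Xu (2016) to fit a cure model to left-truncated data, following Turnbull (1976) and Qin et al. (2011). They attach unobserved "ghost copies" to the sample so that the truncation probabilities cancel from the likelihood, and then impute the ghosts in an EM algorithm. Our ghosts are subjects who cannot be truncated. We add them one at a time and follow their effect on the data. The nuisance parameters again cancel, and the number of ghosts needed to produce a given change has a known distribution.

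Several other ingredients are borrowed.

- Adding a constant to every risk set underlies the likelihood ratio limits of Thomas and Grunkemeier (1975).
- The permutation view of truncation appears in Efron and Petrosian (1999) and Diaconis, Graham and Holmes (2001).
- The product formula for counting matchings is that of Goldman, Joichi and White (1975).
- We enlarge a random matching by the Chinese restaurant construction (Aldous, 1985).

Vlassis and Thomas (2026) recently proved a finite-sample result of similar flavor for means of independent variables. We do not use it.

Section 2 defines the procedures, and Section 3 states their properties. Section 4 works through two examples. All proofs are in the Appendix.

## 2 Model and ghost copies

### 2.1 Model and truncated data

Fix $\tau<\infty$. Subject $i$ has an entry time $Q_i\ge0$, a lifetime $T_i>0$, and possibly a censoring time $C_i>Q_i$. The subject is observed only if $T_i>Q_i$, and is at risk at $t$ if $Q_i<t\le T_i\wedge C_i$.

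At each event time in $(0,\tau]$, with $m$ subjects at risk and $e$ events, record the numbers $m,m-1,\dots,m-e+1$. Listed in time order, these are the *levels* $y=(y_1,\dots,y_d)$ of the sample. For integer $\lambda$ define

$$
\Pi_y(\lambda)=\prod_{i=1}^d(y_i+\lambda)_+,\qquad
\Pi_{y,j}(\lambda)=1\{\lambda\ge-y_j\}\prod_{i<j}(y_i+\lambda)_+\prod_{i>j}(y_i+1+\lambda)_+ .
$$

The second product corresponds to undoing the $j$th event. For a function $f\ge0$ on the integers, taken to be zero outside its stated range, put

$$
\pi(f)=\sum_{\lambda<0}f(\lambda)\Big/\sum_\lambda f(\lambda).
$$

### 2.2 Exact p-values through ghost copies

***Population size***

Suppose there are $N$ subjects, all with $Q_i\le\tau$, and no censoring. Let $a$ be the number with $Q_i=0$, let $c$ be the number with $T_i>\tau$, and put $r=\min(a,c)$. Subjects of either kind are always observed. The sample size is $n=c+d$. The product-limit estimator of $N$, and the estimated variance of $\log(\hat N/N)$, are

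$$
\hat N=c\prod_{j}\frac{y_j}{y_j-1},\qquad
\hat v=\sum_j\frac1{y_j(y_j-1)}-\frac1c+\frac1{\hat N}.
$$

Reporting delays fit this model. Suppose it is day $t^*$, and a case has onset day $O\le t^*$ and delay $\Delta\in\{0,\dots,\tau\}$. Take $T=\tau+1-\Delta$ and $Q=(\tau-t^*+O)_+$. Then $a$ counts the cases in fully reported cohorts, and $c$ counts those reported without delay.

A *ghost* is a copy of a subject who cannot be truncated, with $Q=0$ and $T=\infty$. Add $\lambda$ ghosts and pair all entry times with all lifetimes at random. A negative $\lambda\ge-r$ means that such entry times and lifetimes are removed. Each new ghost may exchange partners with a truncated subject and so make that subject visible. The probability that the next ghost does this to a given subject, in a given configuration with levels $y$, turns out to be

$$
w(\lambda)=\frac{(c+\lambda)!}{(N+\lambda+1)!}\,\Pi_y(\lambda),\qquad\lambda\ge-r. \tag{1}
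$$

It involves no unknown quantity except $N$.

Define $w_j$ by replacing $\Pi_y$ with $\Pi_{y,j}$ in (1). For a hypothesized $N\ge n$ put

$$
p^+(N)=1-\pi(w),\qquad
p^-(N)=\min\Big\{1,\ \frac{\max_j\pi(w_j)}{1-b}\Big\},\qquad
b=\frac{(N-r+1)\,w(-r)}{(N+1)\,w(0)} .
$$

We set $p^+(n)=1$, and $p^-=1$ if $d=0$ or $b\ge1$. The remaining series converge. The confidence limits are

$$
\overline N=\sup\{N\ge n:p^+(N)>\alpha\},\qquad
\underline N=\min\{N\ge n:p^-(N)>\alpha\}.
$$

Raising $N$ by one multiplies $w$ and $w_j$ by the decreasing function $1/(N+\lambda+2)$. Hence $p^+$ is nonincreasing and $p^-$ is nondecreasing in $N$. The upper limit is finite when $r\ge1$ and all levels exceed one.

Each series is a finite sum in disguise. Expand the polynomial in rising factorials of $c+\lambda+1$ and use

$$
\sum_{\lambda\ge0}\frac{(m+\lambda)!}{(N+\lambda+1)!}=\frac{m!}{(N-m)\,N!},\qquad m<N. \tag{2}
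$$

***Arbitrary truncation***

More generally, let $Q$ and $T$ take values in any spaces, and let a pair be observed when it lies in a known set. This covers double and multivariate truncation. Call a value of $Q$ or $T$ *free* if it is observable with every possible partner. Let $a$ and $c$ count the free values of each kind, and again put $r=\min(a,c)$.

Let $M(\lambda)$ be the number of ways to match the observed $Q$'s with the observed $T$'s in observable pairs, after adding $\lambda\ge-r$ free values of each kind. Define $p^+$ and $\overline N$ as before, with $w(\lambda)=M(\lambda)/(N+\lambda+1)!$.

***Two samples***

Now allow censoring, and consider samples $A$ and $B$ with levels $y^A$ and $y^B$ and survival probabilities $\theta_A$ and $\theta_B$ at $\tau$. For each sample let

$$
R=\min_{0<t\le\tau}\#\{i:Q_i<t\le C_i,\ T_i>t\}.
$$

Here the ghosts are moved from one sample to the other. To test $\theta_A\ge\kappa\theta_B$, for $\kappa>0$, put

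$$
f_j(\lambda)=\kappa^\lambda\,\Pi_{y^A,j}(\lambda)\,\Pi_{y^B}(-\lambda-1)\,1\{\lambda<R_B\},\qquad
p(\kappa)=\max_j\pi(f_j). \tag{3}
$$

Set $p(\kappa)=1$ if $A$ has no events or $R_B=0$. The sums are finite, and $p$ is nonincreasing in $\kappa$. Exchanging the samples tests the opposite inequality.

## 3 Theory

We use the following assumptions.

**Assumption 1.** Given the $N$ values of $Q$ and the $N$ values of $T$, all $N!$ pairings are equally likely.

**Assumption 2.** The two samples are independent. Given the entry and censoring times of the observed subjects in sample $g$, their lifetimes are independent with laws $F_g(\,\cdot\mid T>Q_i)$, and $\theta_g=1-F_g(\tau)$.

**Assumption 3.** The pairs $(Q_i,T_i)$ are i.i.d. with independent components, and $P(Q=0)$, $P(T>\tau)$ and $P(T\le Q)$ are positive.

Assumption 1 holds when the lifetimes are exchangeable and independent of the entry times. In particular, the epidemic curve in a reporting-delay problem may be arbitrary. Assumption 2 is the usual independence of truncation and censoring, with no restriction on their distributions. Ties and discrete distributions are allowed throughout. Assumption 3 is used only for asymptotics.

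### 3.1 Validity in finite samples

**Theorem 1.** *Under Assumption 1, for every $N$ and every $\alpha\in(0,1)$,*

$$
P(N>\overline N)\le\alpha\qquad\text{and}\qquad P(N<\underline N)\le\alpha .
$$

Thus $[\underline N-n,\overline N-n]$ contains the number of truncated subjects with probability at least $1-2\alpha$.

**Theorem 1′.** *Under Assumption 1, $P(N>\overline N)\le\alpha$ for an arbitrary truncation rule.*

**Theorem 2.** *Under Assumption 2, if $\theta_A\ge\kappa\theta_B$, then $P\{p(\kappa)\le\alpha\}\le\alpha$ for every $\alpha\in(0,1)$.*

Inverting the test gives confidence limits for $\theta_A/\theta_B$. It also gives limits for the size $N_0$ of a single cohort that enters at $\tau$, of which $c_0$ members are observed. Take as $A$ an independent truncated and censored sample from the same lifetime distribution. Under a hypothesized $N_0$, the cohort is a complete sample $B$ with levels $N_0,\dots,c_0+1$ and $R_B=c_0$. Theorem 2 then applies with $\kappa=1$, in both directions.

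The proofs share one argument. Adding a ghost moves the data along the arrows of a directed graph. For each arrow, the probability that it is used at step $\lambda$ is a nuisance constant times a known function of $\lambda$, or is bounded by such a product. The rejection rule ensures that each arrow into the rejection region has at most a fraction $\alpha$ of its use on the relevant side of $\lambda=0$. Summing over the arrows bounds the error probability.

### 3.2 Classical special cases

**Proposition 3.**

*(a) Suppose that every entry time is $0$ or $\tau$. Let $m=a-d$, and let $X$ be the number of marked items in a draw of $c$ from $N$ items of which $a$ are marked. Then $p^+(N)=P(X\ge m)$ and $p^-(N)=P(X\le m)$.*

*(b) Without censoring or truncation, $p(1)$ is the one-sided p-value of Fisher's exact test.*

### 3.3 Large-sample behavior

Let $\Phi(z_\alpha)=1-\alpha$.

**Theorem 4.**

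*(a) Under Assumption 3, almost surely as $N\to\infty$, $\hat v$ is of exact order $1/N$ and*

$$
\log\overline N=\log\hat N+z_\alpha\sqrt{\hat v}+o(N^{-1/2}),\qquad
\log\underline N=\log\hat N-z_\alpha\sqrt{\hat v}+o(N^{-1/2}).
$$

*Both error probabilities in Theorem 1 converge to $\alpha$.*

*(b) Consider two-sample data sets of total size $n\to\infty$ in which $R_A$, $R_B$ and the number of events in $A$ are at least $\epsilon n$, for some $\epsilon>0$. Let $\hat\kappa$ be the ratio of the Kaplan–Meier estimates at $\tau$. Let $\hat\sigma^2$ be Greenwood's estimate of the variance of $\log\hat\kappa$, the sum of $1/\{y(y-1)\}$ over the levels of both samples. Then $p(\hat\kappa e^{z\hat\sigma})\to1-\Phi(z)$ for every $z$.*

The finite-sample guarantees therefore cost nothing to first order.

## 4 Numerical illustration

The following values are computed directly from (1) and (2).

Suppose first that no event is observed, so that $c=n$. Then $\hat N=n$ and $\hat v=0$, whereas $p^+(N)=\binom na/\binom Na$. With $n=100$ and $a=20$, the 95% upper limit is 114. The Wald limit is 100.

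Next suppose that four subjects enter at time zero. One fails, two more enter, another fails, and two more enter. Then $a=4$, $c=6$, $n=8$ and $y=(4,5)$, which give $\hat N=10$ and $\hat v=1/15$. With $k=N-8$,

$$
p^+(N)=\frac{120\,(10k^2+45k+56)}{N(N-1)(N-2)(N-3)(N-4)} .
$$

Since $p^+(28)=0.0504$ and $p^+(29)=0.0456$, the 95% upper limit is 28. The Wald limit is 15.3.

## 5 Discussion and Conclusion

Ghosts, added one at a time, yield finite-sample inference. We have obtained valid limits for the size of a randomly truncated population, and a valid extension of Fisher's test to censored and truncated samples. Both agree with the classical exact methods where those exist, and with the usual approximations in large samples.

The limits for $N$ are uninformative when $r=0$. Some such restriction is natural for the upper limit, since the data say nothing about lifetimes that end before anyone can enter. One may then fix a narrower time window in advance and count the subjects who survive its start and enter by its end.

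Some questions remain. For arbitrary truncation we have proved only the upper limit, and $M(\lambda)$ is a permanent that may be costly to compute. Theorem 1 does not allow censoring before $\tau$. Theorem 2 treats ratios of survival probabilities rather than differences, and it does not establish the validity of the melded test.

## References

Aldous, D. (1985). Exchangeability and related topics. *Lecture Notes in Math.* 1117, 1–198.

Chapman, D. G. (1951). Some properties of the hypergeometric distribution with applications to zoological sample censuses. *Univ. Calif. Publ. Statist.* 1, 131–160.

Diaconis, P., Graham, R. and Holmes, S. (2001). Statistical problems involving permutations with restricted positions. *IMS Lecture Notes* 36, 195–222.

Efron, B. and Petrosian, V. (1999). Nonparametric methods for doubly truncated data. *JASA* 94, 824–834.

Fay, M. P., Brittain, E. H. and Proschan, M. A. (2013). Pointwise confidence intervals for a survival distribution with small samples or heavy censoring. *Biostatistics* 14, 723–736.

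Fay, M. P., Mateja, A. and Grieco, M. C. (2026). Comparing two survival functions at a fixed timepoint. arXiv:2607.28929.

Fay, M. P., Proschan, M. A. and Brittain, E. (2015). Combining one-sample confidence procedures for inference in the two-sample case. *Biometrics* 71, 146–156.

Goldman, J. R., Joichi, J. T. and White, D. E. (1975). Rook theory I. *Proc. Amer. Math. Soc.* 52, 485–492.

He, S. and Yang, G. L. (1998). Estimation of the truncation probability in the random truncation model. *Ann. Statist.* 26, 1011–1027.

Hou, J., Chambers, C. D. and Xu, R. (2016). A nonparametric maximum likelihood approach for partially observed cured data with left truncation and right-censoring. arXiv:1609.00031.

Keiding, N. and Gill, R. D. (1990). Random truncation models and Markov processes. *Ann. Statist.* 18, 582–602.

Lawless, J. F. (1994). Adjustments for reporting delays and the prediction of occurred but not reported events. *Canad. J. Statist.* 22, 15–31.

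Lynden-Bell, D. (1971). A method of allowing for known observational selection in small samples applied to 3CR quasars. *MNRAS* 155, 95–118.

Qin, J., Ning, J., Liu, H. and Shen, Y. (2011). Maximum likelihood estimations and EM algorithms with length-biased data. *JASA* 106, 1434–1449.

Renshaw, A. E. and Verrall, R. J. (1998). A stochastic model underlying the chain-ladder technique. *Brit. Actuar. J.* 4, 903–923.

Thomas, D. R. and Grunkemeier, G. L. (1975). Confidence interval estimation of survival probabilities for censored data. *JASA* 70, 865–871.

Turnbull, B. W. (1976). The empirical distribution function with arbitrarily grouped, censored and truncated data. *JRSS B* 38, 290–295.

Vlassis, N. and Thomas, P. S. (2026). An exact distribution-free test for means of nonnegative random variables. Preprint.

Woodroofe, M. (1985). Estimating a distribution function with truncated data. *Ann. Statist.* 13, 163–177.

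## Appendix A: Proofs

### A.1 Flows and levels

Let $P_\lambda$ be laws on the vertices of a countable directed graph. Suppose that draws from $P_\lambda$ and $P_{\lambda+1}$ are coupled so that a directed path of bounded length, without repeated arrows, leads from the first to the second. The *flux* $J_\lambda(e)$ is the probability that this path uses the arrow $e$. Telescoping along the path gives, for bounded $g$,

$$
E_{\lambda+1}g-E_\lambda g=\sum_eJ_\lambda(e)\{g(\operatorname{head}e)-g(\operatorname{tail}e)\}. \tag{A1}
$$

Call a set *closed* if no arrow leaves it. Its probability increases at each step by the total flux entering it.

Write $f\preceq g$ if $g=f\phi$ for some nonnegative nondecreasing function $\phi$. This relation is transitive and is preserved under products. When both sums are positive and finite it implies $\pi(g)\le\pi(f)$, as one sees by comparing $\phi(\lambda)$ with $\phi(0)$. Note that

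$$
(k+1+\lambda)_+\preceq(k+\lambda)_+\qquad\text{and}\qquad\Pi_{y,j}\preceq\Pi_y .
$$

For integer lists, write $y\to y'$ if $y'$ arises by inserting one new entry and lowering by one a run of consecutive entries immediately after it. The run may be empty. Let $\nu$ be the position of the new entry in $y'$, and let $k$ be the number of old entries up to the end of the run. Directly from the definition,

$$
\Pi_{y',\nu}(\lambda)=1\{\lambda\ge-y'_\nu\}\prod_{i\le k}(y_i+\lambda)_+\prod_{i>k}(y_i+1+\lambda)_+ . \tag{A2}
$$

**Lemma A1.** *If $y\to y'$, then:*

*(a) $\Pi_y\preceq\Pi_{y'}$;*

*(b) $\Pi_{y',\nu}\preceq1\{\lambda\ge-y'_\nu\}\Pi_y$;*

*(c) if $y$ is nonempty, then for every $j$ there is an $i$ with $\Pi_{y,i}\preceq\Pi_{y',j}$.*

*Proof.* Adding a factor or lowering an entry multiplies a product by a nondecreasing function. This proves (a), and it proves (c) for $j\ne\nu$ with $i$ the corresponding old index. Part (b) follows from (A2).

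Let $j=\nu$. If $k\ge1$, then (A2) equals $\Pi_{y,k}$ times $1\{\lambda\ge-y'_\nu\}(y_k+\lambda)_+$. If $k=0$, it equals $\Pi_{y,1}$ times $1\{\lambda\ge-y'_\nu\}(y_1+1+\lambda)_+$. Both multipliers are nondecreasing. ∎

### A.2 Population size

Condition on the values of $Q$ and $T$, and label them. The numbers $a$, $c$ and $r$ are now constants. A *state* $\rho$ is a set of disjoint unobservable pairs. An arrow deletes one pair from $\rho$.

For $\lambda\ge-r$, add $\lambda$ free values of each kind, draw a uniform matching, and let $P_\lambda$ be the law of its set of unobservable pairs. Free values belong to no such pair, so the state space does not depend on $\lambda$. The true law is $P_0$.

Let $M_\rho(\lambda)$ count the observable matchings of the values outside $\rho$. When $\rho$ is the true state, this is the statistic $M(\lambda)$. We have

$$
P_\lambda(\rho)=M_\rho(\lambda)/(N+\lambda)!.
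$$

To pass from $\lambda$ to $\lambda+1$, introduce free values $q^*$ and $t^*$. Choose uniformly among $N+\lambda+1$ options: pair $q^*$ with $t^*$, or replace one existing pair $(q,t)$ by $(q,t^*)$ and $(q^*,t)$. The new matching is uniform, and all new pairs are observable. So every arrow with tail $\rho$ has flux

$$
w_\rho(\lambda)=M_\rho(\lambda)/(N+\lambda+1)! . \tag{A3}
$$

For $\rho\ne\emptyset$ we have $M_\rho(\lambda)\le(N+\lambda-1)!$. Hence $P_\lambda(\rho)\to0$, and the sums

$$
W^-(\rho)=\sum_{-r\le\lambda<0}w_\rho(\lambda),\qquad W^+(\rho)=\sum_{\lambda\ge0}w_\rho(\lambda)
$$

are finite.

**Proof of Theorem 1′.** Put $\chi=(1-\alpha)W^+-\alpha W^-$ and $\mathcal D=\{\rho\ne\emptyset:\chi(\rho)\le0\}$. If $N>\overline N$, then $p^+(N)\le\alpha$, so the true state lies in $\mathcal D$.

Apply (A1) to the indicator of $\mathcal D$, and sum separately over $\lambda\ge0$ and over $-r\le\lambda<0$. Since $P_\lambda(\mathcal D)\to0$, this gives

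$$
(1-\alpha)P_0(\mathcal D)-\alpha\{P_{-r}(\mathcal D)-P_0(\mathcal D)\}
=\sum_{e\text{ leaving }\mathcal D}\chi(\operatorname{tail}e)-\sum_{e\text{ entering }\mathcal D}\chi(\operatorname{tail}e).
$$

The terms of the first sum are nonpositive, and those of the second are positive. Therefore $P_0(\mathcal D)\le\alpha P_{-r}(\mathcal D)\le\alpha$. ∎

**Proof of Theorem 1.** Sort the lifetimes in $(0,\tau]$ that lie outside $\rho$, breaking ties by label. For the $j$th of them, $T_{(j)}$, put

$$
y_j(\rho)=\#\{Q\text{ outside }\rho:Q<T_{(j)}\}-(j-1).
$$

At the true state these are the observed levels. Treat as free the entry times equal to $0$ and the lifetimes beyond $\tau$. Choosing partners for the lifetimes in increasing order gives

$$
M_\rho(\lambda)=(c+\lambda)!\,\Pi_{y(\rho)}(\lambda).
$$

Thus (A3) is (1), and the upper limit is covered by the preceding proof.

Deleting a pair $(q,t)$ from $\rho$, where $t\le q$, inserts a level for $t$. It lowers by one the later levels whose lifetimes are at most $q$, and changes no others. So each arrow acts on the levels as $y\to y'$.

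Call $\rho$ *feasible* if all its levels are positive. Infeasible states form a closed set and have $P_\lambda(\rho)=0$ for $\lambda\le0$. For a feasible state, $b=P_{-r}(\rho)/P_0(\rho)$. Define

$$
g(\rho)=\begin{cases}1/(1-b)&\text{if $\rho$ is feasible and }p^-(N)\le\alpha,\\ 1&\text{if $\rho$ is infeasible},\\ 0&\text{otherwise},\end{cases}
$$

and let $\mathcal U=\{g>0\}$. By Lemma A1(a) and (c), neither $b$ nor $\max_j\pi(w_j)$ increases along an arrow from a feasible state in $\mathcal U$ to a feasible state. Hence $\mathcal U$ is closed, and $g$ does not increase along arrows within it. Summing (A1) over $-r\le\lambda<0$ yields

$$
P_0(\mathcal U)=E_0g-E_{-r}g\le\sum_{e\text{ entering }\mathcal U}W^-(\operatorname{tail}e)\,g(\operatorname{head}e). \tag{A4}
$$

Consider an entering arrow $\rho\to\rho'$, with levels $y\to y'$. Positive flux at $\lambda$ implies $P_{\lambda+1}(\rho')>0$. If $\rho'$ is infeasible, it follows that $W^-(\rho)=0$.

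If $\rho'$ is feasible, it follows that $w_\rho$ vanishes unless $\lambda\ge-y'_\nu$. Lemma A1(b) then gives $w_\nu\preceq w_\rho$, where $w_\nu$ is computed at $\rho'$. Therefore

$$
\pi(w_\rho)\le\pi(w_\nu)\le\alpha/g(\rho').
$$

In both cases the term in (A4) is at most $\alpha\{W^-(\rho)+W^+(\rho)\}$. These quantities sum to $\alpha$ times the total flux into the closed set $\mathcal U$, and that flux is at most one. So $P_0(\mathcal U)\le\alpha$. Finally, $N<\underline N$ implies that the true state is in $\mathcal U$. ∎

### A.3 Two samples

We first treat one sample, with survival function $S$ and $\theta=S(\tau)>0$. Condition on the entry and censoring times. Choose a grid $0=t_0<\dots<t_s=\tau$ containing all of those that lie in $(0,\tau)$, and put $q_l=S(t_l)/S(t_{l-1})$. Then $\prod_lq_l=\theta$.

Let $m_l$ be the number at risk at the start of stage $(t_{l-1},t_l]$. Given the past, the number of events in that stage is $x_l\sim\mathrm{Bin}(m_l,1-q_l)$. We may take the failing subjects to be the first $x_l$ at risk in an independent uniform ordering drawn for that stage. Condition on these orderings as well.

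Append infinitely many placeholders, who enter at time zero, are never censored, and come last in every ordering. Every $x\in\{0,1,\dots\}^s$ then determines a risk set $\mathcal R_l(x)$ at the start of each stage. Let $m_l(x)$ be its number of real members minus the number of placeholders already removed.

The levels $y(x)$ consist of the blocks $m_l,\dots,m_l-x_l+1$, and $R(x)=\min_l(m_l-x_l)$. Call $x$ *feasible* if no placeholder is removed. Equivalently, $R(x)\ge0$; equivalently, all levels are positive.

Suppose one risk set is another with a single individual deleted. Removing the same number of individuals from the front of each preserves this relation, although the odd individual may change. New entries also preserve it. Censoring either preserves it or makes the sets equal. Consequently, with $e_l$ the $l$th unit vector,

$$
y(x)\to y(x+e_l),\qquad R(x+e_l)\le R(x),\qquad m_k(x)-1\le m_k(x+e_l)\le m_k(x).
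$$

Define $P_\lambda$ by drawing successively $x_l\sim\mathrm{Bin}((m_l(x)+\lambda)_+,1-q_l)$. Then $P_0$ is the true law.

**Lemma A2.** *The laws $P_\lambda$ and $P_{\lambda+1}$ can be coupled along the arrows $u\to u+e_l$ so that*

$$
P_\lambda(u)\le K(u)\,\theta^\lambda\,\Pi_{y(u)}(\lambda),\qquad
J_\lambda(u,l)\le K(u,l)\,\theta^\lambda\,\Pi_{y(u+e_l),\nu}(\lambda).
$$

*Here $\nu$ indexes the new level, and the constants do not depend on $\lambda$. Both bounds are equalities when $\lambda\ge-R(u)$.*

*Proof.* Let $\beta_k(x;m)$ be the probability that a $\mathrm{Bin}((m+\lambda)_+,1-q_k)$ variable equals $x$. If $m+\lambda\ge0$, then

$$
\beta_k(x;m)=\frac{(1-q_k)^xq_k^{m-x}}{x!}\;q_k^\lambda\prod_{i=0}^{x-1}(m-i+\lambda)_+ . \tag{A5}
$$

If $m+\lambda<0$, then $\beta_k(x;m)$ is at most $q_k$ times the right side. Multiplying over the stages proves the assertions about $P_\lambda$.

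Draw $x\sim P_\lambda$ and independent coins $\xi_l\sim\mathrm{Bernoulli}(1-q_l)$. We construct $x'$ so that $\mathcal R_l(x')$ is always $\mathcal R_l(x)$ with at most one individual deleted.

- If the sets differ, then $m_l(x')+\lambda+1=m_l(x)+\lambda$, and we put $x'_l=x_l$.
- If they agree, put $x'_l=x_l+\xi_l\,1\{m_l(x)+\lambda\ge0\}$.

Then $x'\sim P_{\lambda+1}$. Pass from $x$ to $x'$ by raising coordinates from the last to the first.

This path uses $u\to u+e_l$ exactly when $x_k=u_k$ for $k\le l$, $x'_l=u_l+1$, and $x'_k=u_k$ for $k>l$. In that case the two risk sets agree at stage $l$, so the later risk sets of $x'$ are those of $u+e_l$. Hence

$$
J_\lambda(u,l)=\gamma_\lambda\,(1-q_l)\,1\{m_l(u)+\lambda\ge0\}\prod_{k\le l}\beta_k(u_k;m_k(u))\prod_{k>l}\beta_k(u_k;m_k(u+e_l)+1),
$$

where $\gamma_\lambda$ is the probability that the risk sets agree at stage $l$, given $x_k=u_k$ for $k<l$.

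The factor $\gamma_\lambda$ depends on $\lambda$ only through the set $O=\{k<l:m_k(u)+\lambda<0\}$ of stages whose coins are ignored. Let $\gamma$ be its value when no coin is ignored. Ignoring those coins has the same effect as their all being zero, so

$$
\gamma_\lambda\prod_{k\in O}q_k\le\gamma.
$$

The factors $q_k$ for $k\in O$ are supplied by the inequality following (A5). Also, the indicator times $\beta_l$ vanishes unless $\lambda\ge-(m_l(u)-u_l)$, which supplies the indicator in $\Pi_{y(u+e_l),\nu}$. Substituting (A5) proves the bound. If $\lambda\ge-R(u)$, then $O$ is empty and (A5) is exact at every stage. ∎

**Proof of Theorem 2.** If $\theta_B=0$, then $R_B=0$ almost surely and $p=1$. Otherwise both survival probabilities are positive. Since $p$ is nonincreasing, we may take $\kappa=\theta_A/\theta_B$.

Let $\mathbb P_\lambda=P^A_\lambda\otimes P^B_{-\lambda}$, on states $(u^A,u^B)$. An arrow raises a coordinate of $u^A$ or lowers a coordinate of $u^B$. To pass from $\lambda$ to $\lambda+1$, first run the coupling for $B$ backward and then run the coupling for $A$ forward. The fluxes are

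$$
\begin{aligned}
J^A_\lambda(u^A-e_l,l)\,P^B_{-\lambda-1}(u^B)&\quad\text{on }(u^A-e_l,u^B)\to(u^A,u^B),\\
P^A_\lambda(u^A)\,J^B_{-\lambda-1}(u^B,l)&\quad\text{on }(u^A,u^B+e_l)\to(u^A,u^B).
\end{aligned}
$$

Let $\mathcal U$ consist of the states with $R(u^B)\ge1$ for which either $u^A$ is infeasible or $p(\kappa)\le\alpha$. This set is closed. For arrows in $A$, use Lemma A1(c). For arrows in $B$, Lemma A1(a) and the monotonicity of $R$ show that $f_j$ at the tail is $f_j$ at the head times a nonincreasing function of $\lambda$.

We claim that every arrow entering $\mathcal U$ satisfies

$$
\sum_{\lambda<0}J_\lambda(e)\le\frac{\alpha}{1-\alpha}\sum_{\lambda\ge0}J_\lambda(e). \tag{A6}
$$

Let its head be $(u^A,u^B)$. If $u^A$ is infeasible, it has a nonpositive level, and the left side vanishes by Lemma A2.

Otherwise $p(\kappa)\le\alpha$ at the head. Write $R_B=R(u^B)$. Lemma A2 provides a constant $K$ and a function $f$, supported on $\lambda<R_B$, such that $J_\lambda(e)\le Kf(\lambda)$ for $\lambda<0$ and $J_\lambda(e)=Kf(\lambda)$ for $0\le\lambda<R_B$. It suffices to show that $\pi(f)\le\alpha$.

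For an arrow in $A$, the function $f$ is one of the $f_j$ in (3), so this is immediate. For an arrow in $B$,

$$
f(\lambda)=\kappa^\lambda\,\Pi_{y^A}(\lambda)\,\Pi_{y(u^B+e_l),\nu}(-\lambda-1)\,1\{\lambda<R_B\}.
$$

The new level of $B$ is at least $R_B$, so the indicator in (A2) equals one on this range. By (A2), the ratio of the $B$ factor to $\Pi_{y^B}(-\lambda-1)$ is then nondecreasing in $\lambda$. Since also $\Pi_{y^A,1}\preceq\Pi_{y^A}$, we obtain $f_1\preceq f$. Thus $\pi(f)\le\alpha$, and (A6) follows.

For sufficiently negative $\lambda$, sample $A$ has no events and $\mathbb P_\lambda(\mathcal U)=0$. Summing (A6) over the entering arrows therefore gives

$$
\mathbb P_0(\mathcal U)\le\frac{\alpha}{1-\alpha}\{1-\mathbb P_0(\mathcal U)\}.
$$

Hence $\mathbb P_0(\mathcal U)\le\alpha$. Removing the conditioning completes the proof. ∎

### A.4 Classical special cases

**Proof of Proposition 3.** (a) Use the construction of Section A.2 for a population with the hypothesized $N$. Under $P_0$ we have $|\rho|=N-a-c+X$. Put $k=N-n=N-a-c+m$. If $k=0$, both $p^+$ and $P(X\ge m)$ equal one.

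For $k\ge1$, no arrow enters $\{|\rho|\ge k\}$. Every arrow leaving it starts from a state with levels $(a,\dots,m+1)$. Hence (A1) gives

$$
1-\pi(w)=P_0(|\rho|\ge k)\big/P_{-r}(|\rho|\ge k).
$$

Under $P_{-r}$, $|\rho|=N-\max(a,c)\ge k$ with probability one. So $p^+=P(X\ge m)$.

If $m<r$, the level $m+1\le r$ occurs and $b=0$. Each $w_j$ is the weight (1) for the list with $m$ replaced by $m+1$. Thus $p^-=1-P(X\ge m+1)$. If $m=r$, then either $d=0$ or $b=1/P(X=m)\ge1$. In both cases $p^-=1=P(X\le m)$.

(b) Let the samples have sizes $n_A,n_B$ and event counts $d_A,d_B$. If $d_A=0$ or $d_B=n_B$, both p-values equal one. Otherwise

$$
f_j(\lambda)\propto\binom{n_A+\lambda}{d_A-1}\binom{n_B-\lambda-1}{d_B},\qquad -n_A\le\lambda<n_B .
$$

This counts the arrangements of $d_A+d_B$ events among $n_A+n_B$ positions in which the $d_A$th event has position $n_A+\lambda+1$. The condition $\lambda<0$ says that at least $d_A$ events fall in the first $n_A$ positions, which is Fisher's tail event. ∎

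### A.5 Large-sample behavior

**Proof of Theorem 4.** (a) Each of $a$, $c$ and $y_j-1$ is at least the number of subjects with $Q=0$ and $T>\tau$. Almost surely, therefore, these quantities, $n$ and $\hat N$ are all of exact order $N$.

Let

$$
H(\lambda)=\sum_{i=1}^n\ \prod_{j:\,T_{(j)}\le Q_i}\Big(1+\frac1{y_j+\lambda}\Big).
$$

This function is nonincreasing and at least $n$. We have

$$
(c+\lambda+1)\prod_j\Big(1+\frac1{y_j+\lambda}\Big)=\lambda+1+H(\lambda). \tag{A7}
$$

To see this, follow through time the quantity (number at risk $+\lambda+1$) times the product over past events. It is unchanged at an event, and gains the current product at an entry.

Evaluating (A7) and its derivative at $\lambda=-1$ gives $H(-1)=\hat N$ and $\hat v=-H'(-1)/\hat N$. Hence $\hat v\ge I/(\hat Nn^2)$, where $I$ counts the pairs of observed subjects with $T_j\le Q_i$. Restricting to $Q_j=0$ and $T_i>\tau$ shows that $I$ is of order $N^2$. The bound $\hat v=O(1/n)$ is immediate, so $\hat v\asymp1/n$.

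Fix $z$, and compute $w$ at $N_z=\lceil\hat Ne^{z\sqrt{\hat v}}\rceil$. By (A7),

$$
h(\lambda):=\frac{w(\lambda+1)}{w(\lambda)}=\frac{\lambda+1+H(\lambda)}{N_z+\lambda+2}.
$$

Let $L=\lfloor\delta n\rfloor$, with $\delta>0$ small and fixed. Taylor expansion of the left side of (A7) gives, for $|\lambda|\le L$,

$$
\log h(\lambda)=-z\sqrt{\hat v}-\lambda\hat v+O\big(n^{-1}+|\lambda|n^{-3/2}+\lambda^2n^{-2}\big).
$$

Summing, with $u=\lambda\sqrt{\hat v}$,

$$
\log\{w(\lambda)/w(0)\}=-zu-u^2/2+O\{(1+|u|^3)/\sqrt n\}. \tag{A8}
$$

For small $\delta$, this provides a Gaussian bound on $[-L,L]$, and $w(\pm L)/w(0)$ is exponentially small in $n$.

The expansion of $h$ also gives $H(-L)\ge N_z+1$ and $H(L)\le N_z-\delta'n$ for some $\delta'>0$. In particular, $N_z>n$. Since $H$ is nonincreasing, $w(\lambda)\le w(-L)$ for $\lambda\le-L$. For $\lambda\ge L$,

$$
(N_z+\lambda+1)w(\lambda)-(N_z+\lambda+2)w(\lambda+1)=\{N_z-H(\lambda)\}w(\lambda)\ge\delta'n\,w(\lambda),
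$$

so $\sum_{\lambda\ge L}w(\lambda)=O(w(L))$. Both tails are negligible. By Riemann sums in (A8), $\pi(w)\to\Phi(z)$. Also $b\to0$.

On the support of $w$,

$$
\frac{w_j(\lambda)}{w(\lambda)}=\frac1{y_j+\lambda}\prod_{i>j}\Big(1+\frac1{y_i+\lambda}\Big).
$$

This ratio is nonincreasing and is at least $1/n$ at zero. Its logarithmic derivative is $O(1/n)$ on $[-L,L]$, uniformly in $j$. For $\lambda<0$ we also have $w_j(\lambda)\le(N_z+1)w(\lambda+1)$. The same limit and tail bounds therefore hold for $w_j$, and $\max_j\pi(w_j)\to\Phi(z)$.

Thus $p^+(N_z)\to1-\Phi(z)$ and $p^-(N_z)\to\Phi(z)$. Monotonicity of the p-values gives the expansions of the two limits.

These expansions and Theorem 1 hold for every $\alpha\in(0,1)$. Together they bound both tails of $(\log N-\log\hat N)/\sqrt{\hat v}$ asymptotically by the normal tails, at every point. This statistic is therefore asymptotically standard normal, and both error probabilities tend to $\alpha$.

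(b) All levels are of order $n$, and $\hat\sigma^2\asymp1/n$. Moreover,

$$
\log\hat\kappa=-\sum_i1/y_i^A+\sum_i1/y_i^B+O(1/n).
$$

At $\kappa=\hat\kappa e^{z\hat\sigma}$, with $u=\lambda\hat\sigma$, Taylor expansion of (3) gives

$$
\log\{f_j(\lambda)/f_j(0)\}=zu-u^2/2+o(1),
$$

uniformly in $j$ and for bounded $u$. Each $f_j$ is log-concave, so this local limit also gives a uniform exponential bound on the tails. Hence $\pi(f_j)\to1-\Phi(z)$ uniformly in $j$. ∎
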